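\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Semiparametric efficiency for autoregressions observed with error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An autoregression $X_i=f_{\theta^0}(X_{i-1})+\xi_i$ with unknown innovation density is observed with additive errors of known law. We identify the efficient information $I_*$ for $\theta^0$, and construct an estimator that is asymptotically normal with covariance $I_*^{-1}$ whenever $I_*$ is invertible. If $I_*$ is singular at an interior point of the model, no estimator is locally uniformly $\sqrt n$-consistent. Two settings are covered. In the first, the innovation density is an unknown normal mixture, the errors may be Gaussian with any variance, and $f_\theta$ need only be measurable in the state. There the rate is always $n^{-1/2+o(1)}$. In the second, the innovation density lies in a Sobolev class, the errors are of Laplace type and $f_{\theta^0}$ is a contraction. There $I_*$ is invertible as soon as $f_{\theta^0}$ is smooth and non-constant on one interval.
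\end{abstract}

\maketitle

{\small\noindent{\bf MSC 2020}: Primary 62M05, 62G20; Secondary 62M10, 62F12.}

\section{Introduction}

Let $Z_0,\dots,Z_n$ be observations from
\begin{equation}\label{model}
Z_i=X_i+\varepsilon_i,\qquad X_i=f_{\theta^0}(X_{i-1})+\xi_i .
\end{equation}
The innovations $\xi_i$ are i.i.d.\ and centered, with an unknown density $q_0$. The chain $(X_i)$ is stationary and hidden. The errors $\varepsilon_i$ are i.i.d., independent of the chain, and have a known density $f_\varepsilon$. The family $(f_\theta)_{\theta\in\Theta}$, with $\Theta\subset\R^d$, is given. We ask for which families $\theta^0$ can be estimated at the rate $n^{-1/2}$, and what the smallest asymptotic variance is.

\subsection*{Previously known results}

A consistent estimator for nonlinear $f_\theta$ was given by Comte and Taupin \cite{CT}. Dedecker, Samson and Taupin \cite{DST} obtained asymptotic normality at the rate $n^{-1/2}$ by deconvolving a weighted least squares criterion. They need a weight $w$ that makes $wf_\theta$ and its parameter derivatives smoother than the error density. With Gaussian errors this forces $f_\theta$ to be a ratio of entire functions. With Laplace errors it forces $f_\theta$ to be twice differentiable on the region used for estimation. For other families their bounds are slower, and can be logarithmic. Their limiting variance depends on $w$, and no lower bound is given. In the regression version of the model, Butucea and Taupin \cite{BT} singled out the scope of the parametric rate as the main open question.

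Efficient estimators are known in several neighbouring models. For time series observed without error, see Kreiss \cite{Kr} and Drost, Klaassen and Werker \cite{DKW}. For parametric hidden Markov models, see Bickel and Ritov \cite{BR96} and Douc, Moulines and Ryd\'en \cite{DMR}. For independent data with errors in variables, Bickel and Ritov \cite{BR87} treat linear regression, and Tsiatis and Ma \cite{TM} give locally efficient estimators.

The closest result is that of Moss and Rousseau \cite{MR}, which builds on \cite{GRV}. They estimate efficiently the transition matrix of a hidden chain with finitely many states and nonparametric emissions. They use the fact that binning the observations gives a correctly specified parametric model, and this fails for \eqref{model}. For continuous hidden states, consistency and nonparametric rates are studied in \cite{GLL,La}. To our knowledge, no efficient estimator was known for \eqref{model} with a general unknown innovation density, even for linear $f_\theta$.

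\subsection*{Our results}

We answer both questions for two nonparametric classes of smooth innovation densities, called Case G and Case S below. The main result is Theorem \ref{eff}: a single estimator attains the semiparametric bound $I_*^{-1}$ whenever the efficient information $I_*$ is invertible. Theorem \ref{lan} gives the matching lower bound and excludes the parametric rate when $I_*$ is singular.

Two further results show that this reaches well beyond smooth regression functions. In Case G, which includes Gaussian errors of any variance, the estimator has rate $n^{-1/2+o(1)}$ with no regularity of $x\mapsto f_\theta(x)$ (Theorem \ref{rate}). With ordinary smooth errors, $I_*$ is invertible if $f_{\theta^0}$ is smooth and non-constant on some interval, even if the parameter acts only where the function is rough (Theorem \ref{pos}). It is also invertible under the weight condition of \cite{DST}.

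The difficulty is that the efficient score is defined by projecting on the closure of the range of a smoothing operator. It has no closed form, a least favourable direction need not exist, and its continuity in the innovation density is not known. We avoid estimating it. A small part of the sample gives a confidence region for $(\theta^0,q_0)$. We then average a function of blocks of observations, chosen to have the smallest worst-case risk over that region. The efficient score appears only in the proof, as a competitor. The construction is related to locally best unbiased estimation \cite{Ba} and to minimax linear estimation \cite{DL,HW}.

The error law remains known. We also assume smoothness of the innovation density, whereas \cite{DST} allows singular innovations. Our results do not cover those, and we do not study the numerical computation of the estimator.

Section \ref{proc} defines the estimator and Section \ref{asym} states its properties. Examples follow in Section \ref{ex}. Appendix \ref{dep} collects the dependence properties of the model, and Appendix \ref{proofs} proves the theorems.

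\section{Estimation procedure}\label{proc}

\subsection{Notations}

We write $\la x=1+|x|$, $\varphi^*(t)=\int e^{itx}\varphi(x)dx$ and $\|\varphi\|_{H^\alpha}^2=\int\la t^{2\alpha}|\varphi^*(t)|^2dt$. Convolution is denoted by $\star$, and $\phi_\tau$ is the $\mathcal N(0,\tau^2)$ density. The norm $\|\cdot\|_r$ is that of $\mathbb L^r(\Pp)$ for random variables and of $\mathbb L^r(dx)$ for functions.

Under the parameter $(\theta,q)$, the expectation is $\E_{\theta,q}$ and the characteristic function of $(Z_1,Z_2)$ is $\Phi_{\theta,q}$. Under $(\theta^0,q_0)$ we write $\Pp$ and $\E$, and $p_0$ is the density of $X_0$. We put $f=f_{\theta^0}$, and $\dot f$ is the gradient of $\theta\mapsto f_\theta$ at $\theta^0$. The process is extended to $i\in\mathbb Z$, with shift $T$, and $\Z_i^j=\sigma(Z_i,\dots,Z_j)$. The constants $C,c>0$ and $\varrho\in(0,1)$ may change from line to line.

\subsection{Assumptions}

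The following four assumptions hold throughout.

\medskip\noindent$\bullet$ \textbf{Smoothness and moment assumptions}
\begin{itemize}
\item[$(\mathbf A_1)$] $\Theta$ is compact and convex, and $\theta^0$ is in its interior. The functions $f_\theta$ are measurable, and $|f_\theta(x)|\le\rho|x|+C$ for some $\rho<1$. The map $\theta\mapsto f_\theta(x)$ is $\mathcal C^2$, with first and second derivatives bounded by $C\la x^a$ for some $a\ge0$.
\item[$(\mathbf A_2)$] $q_0$ is positive and $\mathcal C^1$, $|q_0'(y)|\le C\la y^aq_0(y)$, and $\E e^{|\xi_0|}<\infty$.
\end{itemize}

\noindent$\bullet$ \textbf{Identifiability assumption}
\begin{itemize}
\item[$(\mathbf I)$] For $\theta\ne\theta^0$ and $v\ne0$, neither $f_\theta-f$ nor $v^\top\dot f$ vanishes almost everywhere.
\end{itemize}

\noindent$\bullet$ \textbf{Assumption on the errors}
\begin{itemize}
\item[$(\mathbf N)$] $\E\varepsilon_0=0$, $\E\varepsilon_0^4<\infty$ and $|f_\varepsilon^*(t)|\ge ce^{-Ct^2}$.
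\end{itemize}

\medskip
The density $q_0$ belongs to a given class $\Q$, of one of two kinds.

\medskip\noindent\textbf{Case G.} For arbitrary constants $0<\tau_-\le\tau_+$ and $R>0$,
$$\Q=\{\phi_\tau\star\mu:\ \tau\in[\tau_-,\tau_+],\ \mu\text{ a centered probability on }[-R,R]\}.$$
We write $q_0=\phi_{\tau_0}\star\mu_0$. The innovation is thus an arbitrary bounded variable plus a Gaussian one, which may be as small as we like. Assumption $(\mathbf A_2)$ holds automatically.

\medskip\noindent\textbf{Case S.} The function $\log f_\varepsilon$ is Lipschitz, $|f_\varepsilon^*(t)|\ge c\la t^{-\beta}$ for some $\beta\ge1$, and $f$ is $\rho$-Lipschitz. For some $\alpha>2\beta+1$, $\gamma>1$ and $R>0$,
$$\Q=\Big\{q\text{ a positive centered density}:\ \|q\|_{H^\alpha}\le R,\ \int e^{|y|^\gamma}q(y)dy\le R\Big\}.$$
The two inequalities are strict for $q_0$. Laplace errors correspond to $\beta=2$.

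\subsection{Definition of the estimator}

Let $k=\lceil e^{\sqrt{\log n}}\rceil$, $m=k^2$, $M=m+k$ and $N=\lfloor n/M\rfloor$. Form the blocks
$$Y_l=(Z_{(l-1)M+1},\dots,Z_{(l-1)M+m}),\qquad l=1,\dots,N,$$
and write $Y=Y_1$. Put $N_0=\lceil N/k\rceil$ and $N_1=N-N_0$.

Let $\widehat\Phi$ be the empirical characteristic function of the first two coordinates of $Y_1,\dots,Y_{N_0}$, after rounding them to the nearest multiple of $n^{-2}$. The confidence region is
$$\mathcal B_n=\Big\{(\theta,q)\in\Theta\times\Q:\ \sup_{[-n,n]^2}|\Phi_{\theta,q}-\widehat\Phi|\le m/\sqrt n\Big\}.$$
For a measurable $\psi:\R^m\to\R^d$ with $|\psi|\le n^2$, set
$$\mathcal R(\psi;\theta,q)=m\,\E_{\theta,q}|\psi(Y)-\theta|^2+n\,|\E_{\theta,q}\psi(Y)-\theta|^2 .$$
Up to negligible terms, this is $n$ times the mean squared error of the average of $\psi$ over the blocks. Let $\widehat\psi$ minimize the convex criterion $\sup_{(\theta,q)\in\mathcal B_n}\mathcal R(\psi;\theta,q)$ to within $1/n$, with $\widehat\psi=0$ if $\mathcal B_n$ is empty. The estimator is
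\begin{equation}\label{est}
\widehat\theta=\frac1{N_1}\sum_{l>N_0}\widehat\psi(Y_l).
\end{equation}
Because of the rounding, $\mathcal B_n$ takes countably many values, so $\widehat\theta$ is measurable.

\section{Asymptotic properties}\label{asym}

\subsection{Consistency and rates}

\begin{theo}\label{rate}
There is a sequence $\epsilon_n\to0$ such that $\widehat\theta-\theta^0=O_\Pp(n^{-1/2+\epsilon_n})$ in Case G, and $\widehat\theta-\theta^0=O_\Pp(n^{-\alpha/(2\alpha+2\beta+1)+\epsilon_n})$ in Case S.
\end{theo}

\subsection{The information bound}

We identify a function $h$ of the innovation with the variable $h(\xi_0)$. Let
$$\mathbb H=\{h\in\mathbb L^2:\ \E h(\xi_0)=\E\xi_0h(\xi_0)=0\}.$$
For $v\in\R^d$ and $h\in\mathbb H\cap\mathbb L^4$, the score of the hidden chain is
$$s_{v,h}=v^\top\dot s+h(\xi_0),\qquad \dot s=-\dot f(X_{-1})\,\frac{q_0'}{q_0}(\xi_0).$$
For such a score $s$, put $s_i=s\circ T^i$ and
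$$D(s)=\sum_{i\le0}\big\{\E(s_i|\Z_{-\infty}^0)-\E(s_i|\Z_{-\infty}^{-1})\big\}.$$
This series converges in $\mathbb L^2$ by Lemma \ref{score}. The \emph{efficient score} $\ell_*$ is $D(\dot s)$ minus its coordinatewise projection on the closure of $D(\mathbb H\cap\mathbb L^4)$. The \emph{efficient information} is
$$I_*=\E\,\ell_*\ell_*^\top .$$
It does not depend on $\Q$. The variables $\ell_*\circ T^j$ are stationary ergodic martingale differences.

The lower bound must use alternatives inside $\Q$, so we fix a set $\mathbb T\subset\mathbb H\cap\mathbb L^4$ of directions.
\begin{itemize}
\item In Case S, $\mathbb T$ consists of the functions $u/q_0$ with $u\in\mathcal C_c^\infty$ and $\int u=\int yu=0$.
\item In Case G with $\mu_0$ of infinite support, it consists of the functions $(\phi_{\tau_0}\star(g\mu_0))/q_0$ with $g$ bounded and $\int g\,d\mu_0=\int xg\,d\mu_0=0$.
\item In Case G with $\mu_0$ of finite support, it consists of the functions $(\phi_{\tau_0}\star\mu)/q_0-1$ with $\mu$ a centered probability on $[-R,R]$.
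\end{itemize}
For $h\in\mathbb T$ and small $t\ge0$ we have $(1+th)q_0\in\Q$. In the first two situations $\mathbb T$ is a linear space, and we call $q_0$ an \emph{interior point}.

Let $\Pp_{n,v,h}$ be the law of $(Z_0,\dots,Z_n)$ under $(\theta^0+v/\sqrt n,(1+h/\sqrt n)q_0)$. An estimator $\widetilde\theta$ is \emph{regular} if $\sqrt n(\widetilde\theta-\theta^0)-v$ has the same limit law under $\Pp_{n,v,h}$ for all $(v,h)\in\R^d\times\mathbb T$.

\begin{theo}\label{lan}
Let $v\in\R^d$, and let $h\in\mathbb H\cap\mathbb L^4$ be bounded below. Then
\begin{equation}\label{LAN}
\log\frac{d\Pp_{n,v,h}}{d\Pp_{n,0,0}}=\frac1{\sqrt n}\sum_{j=1}^nD(s_{v,h})\circ T^j-\frac12\|D(s_{v,h})\|_2^2+o_\Pp(1).
\end{equation}
If $q_0$ is an interior point, the following hold.
\begin{itemize}
\item[(a)] If $I_*$ is invertible, the limit law of every regular estimator is the convolution of $\mathcal N(0,I_*^{-1})$ with a probability measure.
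\item[(b)] If $I_*$ is singular, then for every $A>0$ there is $(v,h)\in\R^d\times\mathbb T$ such that every estimator $\widetilde\theta$ satisfies
$$\liminf_n\ \max_{t\in\{0,1\}}\ \Pp_{n,tv,th}\big(|\sqrt n(\widetilde\theta-\theta^0)-tv|>A\big)\ge\frac13 .$$
\end{itemize}
\end{theo}

\subsection{Asymptotic normality and efficiency}

\begin{theo}\label{eff}
In Case G or Case S, assume that $I_*$ is invertible. Then the estimator \eqref{est} satisfies
$$\sqrt n(\widehat\theta-\theta^0)=\frac1{\sqrt n}\sum_{j=1}^nI_*^{-1}\ell_*\circ T^j+o_\Pp(1)\ \xrightarrow{\ \mathcal L\ }\ \mathcal N(0,I_*^{-1}),$$
and it is regular. Moreover, $m$ times the empirical covariance matrix of $(\widehat\psi(Y_l))_{l>N_0}$ converges in probability to $I_*^{-1}$.
\end{theo}

At an interior point, a locally uniform rate $n^{-1/2}$ is therefore possible if and only if $I_*$ is invertible, and $\widehat\theta$ then has the smallest limiting covariance among regular estimators.

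\begin{remark}
Theorem \ref{eff} also covers finite normal mixtures, including Gaussian innovations. At those points $I_*^{-1}$ is the bound of the model with an unrestricted innovation density, by \eqref{LAN} applied to all bounded $h\in\mathbb H$.
\end{remark}

The next theorem gives sufficient conditions for invertibility. It uses only the four standing assumptions.

\begin{theo}\label{pos}
The matrix $I_*$ is invertible under either of the following conditions.
\begin{itemize}
\item[(a)] There is $w:\R\to\R^d$ such that $w$, $wf$, $w^*/f_\varepsilon^*$ and $(wf)^*/f_\varepsilon^*$ are integrable and $\E[w(X_0)\dot f(X_0)^\top]$ is invertible.
\item[(b)] For some $\beta\ge0$, $|f_\varepsilon^*(t)|\ge c\la t^{-\beta}$ and $q_0\in H^{2\beta+1/2}$, and $f$ is $\mathcal C^\infty$ and non-constant on some open interval.
\end{itemize}
\end{theo}

Condition (a) is the one behind the estimator of \cite{DST}, with $w$ equal to their weight times $\dot f$.

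\section{Examples}\label{ex}

\subsection{Linear and Cauchy regression functions}
Let $w_0\ge0$ be a nonzero Schwartz function with compactly supported Fourier transform. For $f_\theta(x)=\theta_1x+\theta_2$, Theorem \ref{pos}(a) applies with $w=(x,1)^\top w_0$. For $f_\theta(x)=\theta/(1+x^2)$ it applies with $w=(1+x^2)w_0$. These are the two families simulated in \cite{DST}.

In Case G, $\widehat\theta$ is efficient for both families and every error law satisfying $(\mathbf N)$. This includes Gaussian errors and the centered log-$\chi^2$ errors of stochastic volatility models. The same conclusion holds in Case S, where the Cauchy family requires $|\theta^0|<8/(3\sqrt3)$.

\subsection{Irregular regression functions}
Let $f_\theta(x)=x/4+\theta g(x)$ with $|\theta|\le1$ and $\theta^0\ne0$. Suppose that $g\not\equiv0$ is $\frac12$-Lipschitz, vanishes on some interval, and is not $\mathcal C^2$ on any interval where it does not vanish. With Laplace errors, no weight satisfies the conditions of \cite{DST}. Yet Theorems \ref{eff} and \ref{pos}(b) give an efficient $\sqrt n$-consistent estimator in Case S.

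If $g$ is only bounded, measurable and not almost everywhere zero, and the errors are Gaussian, Theorem \ref{rate} gives the rate $n^{-1/2+o(1)}$ in Case G. Whether the factor $n^{o(1)}$ can be removed is decided by $I_*$. We do not have an explicit description of the functions $g$ for which $I_*>0$ under Gaussian errors.

\appendix

\section{Dependence properties of the model}\label{dep}

\subsection{Ergodicity}
Consider innovation densities with uniformly bounded first absolute moments, which are uniformly bounded below on a sufficiently large compact interval. By $(\mathbf A_1)$, the function $|x|$ satisfies a uniform drift condition, and the relevant sublevel set satisfies a uniform minorization. Harris' theorem, in the quantitative form of \cite{HM}, gives for the transition kernel $P_{\theta,q}$ and its stationary density $p_{\theta,q}$
\begin{equation}\label{harris}
\|P_{\theta,q}^j(x,\cdot)-p_{\theta,q}\|_1\le C\la x\varrho^j .
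\end{equation}
In particular, the law of $(Y_1,\dots,Y_N)$ is within $CN\varrho^k=o(1)$, in total variation, of the law of $N$ independent copies of $Y$.

We also use $|X_j|\le\rho^j|X_0|+\sum_{l=1}^{j}\rho^{j-l}(C+|\xi_l|)$. It shows that $\E_{\theta,q}e^{|X_0|}$ is bounded on $\Theta\times\Q$, and that $X_0$ is sub-Gaussian in Case G.

\subsection{Conditional forgetting and scores}
The next lemma combines the local Doeblin idea of \cite{DFMP,KV} with the exchange argument of disagreement percolation \cite{vdB}.

\begin{lem}\label{forget}
Let $F\in\mathbb L^4$ be a function of $(X_l,Z_l)_{i\le l\le i'}$. Let $\mathcal G$ be generated by any subfamily of the variables $X_l,Z_l$. Let $\mathcal G'$ be obtained by adding variables whose indices are all at least $i'+j$, or all at most $i-j$. Then
$$\|\E(F|\mathcal G')-\E(F|\mathcal G)\|_2\le C\varrho^j\|F\|_4 .$$
\end{lem}

\begin{proof}
By martingale convergence, we may assume that all variables lie in a finite time window. We treat the first alternative; the second is identical. Put $U=\E(F|\mathcal G')$. Take a second copy of the process, marked by bars, such that the two copies are i.i.d.\ given $\mathcal G$. Each copy has the original unconditional law, and the square of the left side equals $\frac12\E(F-\bar F)(U-\bar U)$.

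Given $\mathcal G$, the law of one copy is proportional to
$$\prod_lP(x_{l-1},x_l)\prod_l\nu_l(dx_l,dz_l),\qquad P(x,x')=q_0(x'-f(x)),$$
for some measures $\nu_l$. Fix $r>0$. On $[-r,r]^2$ we have $0<P_-\le P\le P_+<\infty$.

Call $l\in(i',i'+j]$ \emph{good} if $X_{l-1},X_l,\bar X_{l-1},\bar X_l$ all lie in $[-r,r]$. Mark the good indices independently, with probabilities
$$\frac{P_-^2}{P(X_{l-1},X_l)P(\bar X_{l-1},\bar X_l)}\ \ge\ \frac{P_-^2}{P_+^2}.$$
On the event that $l$ is the first marked index, the two transition factors at $l$ are replaced by the constant $P_-^2$. The joint law on this event is therefore invariant under exchanging the two copies at all times $\ge l$. This exchange preserves $F-\bar F$ and changes the sign of $U-\bar U$, so the event contributes zero. By H\"older's inequality, the square of the left side is at most $2\|F\|_4^2\,\Pp(\text{no mark})^{1/2}$.

If each copy leaves $[-r,r]$ at most $j/8$ times in $[i',i'+j]$, then at least $j/2$ indices are good. Moreover
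$$(1-\rho)\sum_{l=i'}^{i'+j}|X_l|\le|X_{i'}|+\sum_{l=i'+1}^{i'+j}(C+|\xi_l|).$$
For $r$ large enough, the exponential Markov inequality bounds the probability of more than $j/8$ exits by $Ce^{-j}$. Hence $\Pp(\text{no mark})\le Ce^{-j}+(1-P_-^2/P_+^2)^{j/2}$.
\end{proof}

Let $s\in\mathbb L^4$ be a function of $(X_{-1},X_0)$ with $\E(s|X_{-1})=0$. Define $D_j(s)$ as $D(s)$, with $\Z_{-j}^0$ and $\Z_{-j}^{-1}$ in place of $\Z_{-\infty}^0$ and $\Z_{-\infty}^{-1}$. Then $\E(D_j(s)|\Z_{-j}^{-1})=0$.

\begin{lem}\label{score}
These series converge in $\mathbb L^2$, and the following hold.
\begin{itemize}
\item[(i)] $\|D_j(s)-D(s)\|_2\le C\varrho^j\|s\|_4$.
\item[(ii)] For $j\ge1$ and $0\le r\le\infty$,
$$\Big\|\sum_{-r<i\le j}\E(s_i|\Z_1^j)-\sum_{l=1}^jD_{l-1}(s)\circ T^l\Big\|_2\le C\varrho^r\|s\|_4 .$$
\item[(iii)] $\|D(s)\|_2\le\|s\|_2$.
\item[(iv)] For every function $g\in\mathbb L^4$ of $(Z_1,Z_2,Z_3)$, $\big|\sum_{i\le3}\E(gs_i)\big|\le C\|g\|_4\|D(s)\|_2$.
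\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{forget}, the $i$th terms of $D_j$ and $D$ have norm at most $C\varrho^{|i|}\|s\|_4$. For $|i|\le j$, they differ by at most $C\varrho^{j-|i|}\|s\|_4$. Summing the smaller bound gives (i).

Since $\E(s_i|\Z_1^l)=0$ for $i>l$, the second sum in (ii) telescopes to $\sum_{i\le j}\E(s_i|\Z_1^j)$. The terms with $i\le-r$ are controlled by Lemma \ref{forget}, which proves (ii).

By (i) and (ii), $\sqrt j\,\|D(s)\|_2\le\|\sum_{i=1}^js_i\|_2+O(1)=\sqrt j\,\|s\|_2+O(1)$. This gives (iii).

For (iv), apply the telescoping identity on the window $[-r,3]$:
$$\sum_{i\le3}\E(gs_i)=\sum_{l=-r}^3\E\big(g\,D_{l+r}(s)\circ T^l\big).$$
The $l$th term is at most $\|\E(g|\Z_{-\infty}^l)-\E g\|_2\|D_{l+r}(s)\|_2\le C\varrho^{|l|}\|g\|_4\|D_{l+r}(s)\|_2$. Let $r\to\infty$ and use (i).
\end{proof}

\section{Proofs of the theorems}\label{proofs}

We put $\lambda=\log n$, and write $x_n\lesssim y_n$ when $x_n\le n^{o(1)}y_n$. In particular $M\lesssim1$. Let
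$$\U_n(r)=\Big\{(\theta,q)\in\Theta\times\Q:\ \sup_{[-n,n]^2}|\Phi_{\theta,q}-\Phi_{\theta^0,q_0}|\le rm/\sqrt n\Big\}.$$
The symbol $\Delta$ denotes the value of a quantity at $(\theta,q)$ minus its value at $(\theta^0,q_0)$.

\subsection{Proof of Theorem \ref{rate}}

The main step is a stability estimate. Extrapolation of Fourier transforms by polynomials was used for deconvolution in \cite{Me}, and nearly parametric rates for normal mixtures go back to \cite{GV}. Here the stationary density is not a compactly supported mixture in general, and an absorption argument is needed.

\begin{lem}\label{stab}
The following bounds hold uniformly on $\U_n(2)$, for large $n$. In Case G, for every $K>0$,
$$|\Delta\theta|+\sup_{|y|\le K\sqrt\lambda}\frac{|\Delta q(y)|+|\Delta q'(y)|}{q_0(y)}\lesssim n^{-1/2}.$$
In Case S, $|\Delta\theta|\lesssim n^{-\alpha/(2\alpha+2\beta+1)}$ and, for some $c>0$,
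$$|\Delta\theta|\le n^{-1/3-c},\qquad\|\Delta q\|_2\le n^{-1/4-c},\qquad\|\Delta q'\|_2\le n^{-1/6-c}.$$
\end{lem}

\begin{proof}
It suffices to consider an arbitrary sequence $(\theta,q)\in\U_n(2)$. Put $p=p_{\theta,q}$. The characteristic function of $(X_0,X_1)$ is
$$\Psi(\omega,t)=q^*(t)\,B(\omega,t),\qquad B(\omega,t)=\int e^{i\omega x+itf_\theta(x)}p(x)dx,$$
and on $[-n,n]^2$ it satisfies
\begin{equation}\label{dec}
|\Delta\Psi(\omega,t)|\lesssim n^{-1/2}\,|f_\varepsilon^*(\omega)f_\varepsilon^*(t)|^{-1}.
\end{equation}

\emph{The parameter.} Each $t$-derivative of $\Delta\Psi$ is bounded uniformly in $n$. The Landau--Kolmogorov inequalities on $[-1,1]$, used with derivatives of arbitrarily high order, give $|\partial_t\Delta\Psi(\omega,0)|\lesssim n^{-1/2}$ for $|\omega|\le1$. This means that $|(f_\theta p-fp_0)^*|\lesssim n^{-1/2}$ on $[-1,1]$.

Consider the differentiable map $\Gamma:\theta\mapsto(f_\theta p_0)^*\in\mathcal C[-1,1]$. These transforms are analytic and $p_0>0$. So $(\mathbf I)$ implies that $\Gamma(\theta)\ne\Gamma(\theta^0)$ for $\theta\ne\theta^0$, and that the derivative of $\Gamma$ at $\theta^0$ is injective. By compactness, $|\Delta\theta|\le C\|\Gamma(\theta)-\Gamma(\theta^0)\|_\infty$. Splitting the integral of $\la x|\Delta p|$ at $|x|=\lambda^2$, we obtain
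\begin{equation}\label{theta}
|\Delta\theta|+\|\la x\Delta p\|_1\lesssim\delta_n:=n^{-1/2}+\|\Delta p\|_2 .
\end{equation}

\emph{Case S.} Since $|p^*|\le|q^*|$, \eqref{dec} with $t=0$ gives $\delta_n\lesssim n^{-1/2}\Omega^{\beta+1/2}+\Omega^{-\alpha}$ for $1\le\Omega\le n$. Hence $\delta_n\lesssim n^{-\alpha/(2\alpha+2\beta+1)}$.

Let $B_0$ be the value of $B$ at $(\theta^0,q_0)$. The function $e^{itf}p_0$ has $\mathbb L^2$ norm $\|p_0\|_2$ and $H^1$ norm at most $C\la t$. So, for a large constant $C_1$, the $\mathbb L^2$ norm of $B_0(\cdot,t)$ on $|\omega|\le C_1\la t$ is bounded below. By Plancherel's theorem and \eqref{theta}, $\|\Delta B(\cdot,t)\|_2\lesssim\la t\delta_n$. Taking norms in $B_0\,\Delta q^*=\Delta\Psi-q^*\Delta B$ yields, for $|t|\le\sqrt n$,
$$|\Delta q^*(t)|\lesssim n^{-1/2}\la t^{2\beta+1/2}+\la t|q^*(t)|\,\delta_n .$$
Use this for $|t|\le\Omega=n^{1/(2\alpha+4\beta+2)}$, and the $H^\alpha$ bound for $|t|>\Omega$. We get $\|\Delta q\|_2\lesssim\Omega^{-\alpha}+\delta_n$ and $\|\Delta q'\|_2\lesssim\Omega^{1-\alpha}+\delta_n$. The stated exponents follow from $\alpha>2\beta+1$ and $\beta\ge1$.

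\emph{Case G: consistency.} Write $q=\phi_\tau\star\mu$. For fixed $b\in(0,1)$, \eqref{dec} gives
\begin{equation}\label{low}
|\Delta p^*(t)|\lesssim n^{-1/2+Cb^2}\qquad(|t|\le b\sqrt\lambda).
\end{equation}
Also $|\Delta p^*(t)|\le2e^{-\tau_-^2t^2/2}$, so $\delta_n\le n^{-c}$.

Put $\varphi(t)=B(0,t)$ and $\varphi_0(t)=B_0(0,t)$. Then $p^*=q^*\varphi$, and $|\Delta\varphi(t)|\lesssim\la t\delta_n$ by \eqref{theta}. The identity
\begin{equation}\label{id}
\Delta p^*=\varphi_0\,\Delta q^*+q^*\Delta\varphi
\end{equation}
shows that $|\varphi_0\Delta q^*|\lesssim\la t\delta_n$ on $\R$. Any limit point $(\tau_\infty,\mu_\infty)$ of $(\tau,\mu)$ therefore satisfies
$$e^{-\tau_\infty^2\zeta^2/2}\mu_\infty^*(\zeta)=e^{-\tau_0^2\zeta^2/2}\mu_0^*(\zeta)$$
for real $\zeta$ near $0$, and hence on $\mathbb C$. Comparing the growth on the imaginary axis gives $\tau_\infty=\tau_0$. Thus $\tau\to\tau_0$, and the entire function $H(\zeta)=e^{\tau_0^2\zeta^2/2}\Delta q^*(\zeta)$ satisfies
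\begin{equation}\label{growth}
|H(\zeta)|\le2\exp\big(o(1)|\zeta|^2+R|\zeta|\big).
\end{equation}

\emph{Case G: extrapolation.} We claim that for every $K\ge1$,
\begin{equation}\label{extra}
\sup_{|\zeta|\le K\sqrt\lambda}|H(\zeta)|\lesssim\delta_n .
\end{equation}
Fix $b\in(0,1)$ and $A\ge2$, and put $\Omega=b\sqrt\lambda$. Let $\Pi$ be the Taylor polynomial of $H$ of degree at most $\nu=\lceil2\lambda/\log A\rceil$. Cauchy's estimates on the circle of radius $AK\sqrt\lambda$, with \eqref{growth}, give $|H-\Pi|\lesssim n^{-2}$ on $|\zeta|\le K\sqrt\lambda$. Hence $|\Pi\varphi_0|\lesssim n^{Cb^2}\delta_n$ on $[-\Omega,\Omega]$.

Since $f(X_0)$ is sub-Gaussian, $\varphi_0$ is entire, with $|\varphi_0(\zeta)|\le Ce^{C|\zeta|^2}$ and $\varphi_0(0)=1$. By Jensen's formula, it has $O(\Omega^2)$ zeros in the disc of radius $2\Omega$, and the mean of $|\log|\varphi_0||$ on the boundary of that disc is $O(\Omega^2)$. In the Poisson--Jensen formula for the disc, each zero contributes $O(1)$ to the mean of $\log|\varphi_0|$ on $[-\Omega,\Omega]$. This mean is therefore at least $-C\Omega^2$.

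For every $z\in\mathbb C$ we have $\frac12\int_{-1}^1\log|t-z|dt\ge\log(1+|z|)-C$. Applying this to each linear factor of $\Pi(\Omega\,\cdot)$ gives
$$\sup_{|\zeta|\le K\sqrt\lambda}|\Pi|\le\Big(\frac{CK}b\Big)^{\nu}\exp\Big(\frac1{2\Omega}\int_{-\Omega}^\Omega\log|\Pi|\Big)\lesssim n^{2\log(CK/b)/\log A+Cb^2}\,\delta_n .$$
The exponent can be made arbitrarily small, by choosing first $b$ and then $A$. This proves \eqref{extra}.

\emph{Case G: absorption.} By \eqref{id} and \eqref{extra}, $|\Delta p^*(t)|\lesssim\delta_ne^{-\tau_-^2t^2/2}$ for $|t|\le K\sqrt\lambda$. For large $K$, the frequencies $|t|>K\sqrt\lambda$ contribute at most $1/n$ to $\|\Delta p\|_2$. Together with \eqref{low}, this gives
$$\delta_n\lesssim n^{-1/2+Cb^2}+n^{-\tau_-^2b^2/2}\delta_n .$$
The last term can be absorbed on the left. Since $b$ is arbitrary, $\delta_n\lesssim n^{-1/2}$.

Finally, shift the contour in the Fourier inversion formula. For $j=0,1$ and $\zeta=t-iy/\tau_0^2$,
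$$\Delta q^{(j)}(y)=\frac{e^{-y^2/(2\tau_0^2)}}{2\pi}\int e^{-\tau_0^2t^2/2}(-i\zeta)^jH(\zeta)\,dt .$$
For $|y|=O(\sqrt\lambda)$ the integral is $\lesssim n^{-1/2}$, by \eqref{extra} with a large $K$ and by \eqref{growth} on the remaining range. Jensen's inequality gives $q_0(y)\ge ce^{-y^2/(2\tau_0^2)}$, since $\mu_0$ is centered. This completes the proof.
\end{proof}

We now prove Theorem \ref{rate}. By Appendix \ref{dep}, we may treat the blocks as independent. Apply Hoeffding's inequality on a grid of mesh $1/n$, and note that the Lipschitz constant of $\widehat\Phi$ is $O_\Pp(1)$. This gives
$$\sup_{[-n,n]^2}|\widehat\Phi-\Phi_{\theta^0,q_0}|=O_\Pp\big(\sqrt{\lambda/N_0}\big)=o_\Pp(m/\sqrt n).$$
Hence, with probability tending to one,
\begin{equation}\label{cover}
\U_n(1/2)\subset\mathcal B_n\subset\U_n(2).
\end{equation}
On this event, compare $\widehat\psi$ with the constant function $\theta^0$:
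$$\mathcal R(\widehat\psi;\theta^0,q_0)\le(m+n)\sup_{\U_n(2)}|\Delta\theta|^2+1/n .$$
Given the first $N_0$ blocks, the mean squared error of $\widehat\theta$ is at most $Cn^{-1}\mathcal R(\widehat\psi;\theta^0,q_0)$. Lemma \ref{stab} concludes the proof. \qed

\subsection{Proof of Theorem \ref{lan}}

\emph{The hidden chain.} Let $s=s_{v,h}$. Let $r_t$ be the ratio of the transition density under $(\theta^0+tv,(1+th)q_0)$ to the true one, evaluated at $(X_{-1},X_0)$. In $\mathbb L^2(dy)$ we have $\sqrt{(1+th)q_0}=(1+th/2)\sqrt{q_0}+o(t)$. Also $\sqrt{q_0}\in H^1$, and translations are strongly continuous isometries. Dominated convergence in $X_{-1}$ then gives
$$\|\sqrt{r_t}-1-ts/2\|_2=o(t).$$
Replacing one transition at a time and using \eqref{harris}, we see that for every $j\ge1$,
\begin{equation}\label{tv}
\text{the law of $(X_0,X_1)$ moves by at most $C(\varrho^j+jt)$ in total variation.}
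\end{equation}

Fix an integer $J$, and put $a_i=\sqrt{r_t}\circ T^i$. Write
$$\prod_{i=1}^Ja_i-1=\sum_{i=1}^J(a_i-1)\prod_{i<l\le J}a_l .$$
Multiplication by the last product preserves the $\mathbb L^2$ norm of functions of the past up to time $i$, and this product tends to $1$ in probability. So $J$ transitions started from $p_0$ are differentiable in quadratic mean, with score $\sum_{i=1}^Js_i$.

\emph{Revealing every $J$th state.} Differentiability in quadratic mean passes to any statistic, and the score is replaced by its conditional expectation \cite{LY}. Thus the likelihood ratio $\Lambda_t$ of $(X_J,Z_1,\dots,Z_J)$ given $X_0$ satisfies
$$\|\sqrt{\Lambda_t}-1-tg/2\|_2=o(t),\qquad g=\E\Big(\sum_{i=1}^Js_i\,\Big|\,X_0,X_J,\Z_1^J\Big).$$
Let $t=n^{-1/2}$ and $n'=\lceil n/J\rceil$. Consider the larger experiment in which $Z_0,\dots,Z_{n'J}$ and $X_0,X_J,\dots,X_{n'J}$ are observed. Its likelihood ratio $\mathcal L_n$ is $\prod_{l<n'}\Lambda_t\circ T^{lJ}$ times the ratio of the initial densities. The latter tends to $1$ in probability by \eqref{tv}.

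Put $\zeta_l=\sqrt{\Lambda_t}\circ T^{lJ}-1$. The conditional mean of $2\zeta_l$ given the past up to time $lJ$ equals that of $-\zeta_l^2$. Expanding the logarithm to second order and using the ergodic theorem, we get
$$\log\mathcal L_n=\frac1{\sqrt n}\sum_{l<n'}g\circ T^{lJ}-\frac{\|g\|_2^2}{2J}+o_\Pp(1).$$

\emph{Removing the revealed states.} Put $\sigma=\|D(s)\|_2$ and $S_n=\E(\sum_{i=1}^ns_i|\Z_0^n)$. By Lemmas \ref{forget} and \ref{score}, $g$ and $S_n$ are at bounded $\mathbb L^2$ distance from $\sum_{j\le J}D(s)\circ T^j$ and $\sum_{j\le n}D(s)\circ T^j$ respectively. Hence $\|g\|_2^2/J=\sigma^2+O(J^{-1/2})$ and $\|S_n\|_2^2/n\to\sigma^2$.

Now $S_n$ is the conditional expectation of $\sum_{l<n'}g\circ T^{lJ}$ given $\Z_0^n$. By Pythagoras' theorem,
$$\lim_n\frac1n\Big\|\sum_{l<n'}g\circ T^{lJ}-S_n\Big\|_2^2=O(J^{-1/2}).$$
Letting $J=J_n\to\infty$ slowly enough gives $\log\mathcal L_n=S_n/\sqrt n-\sigma^2/2+o_\Pp(1)$.

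By the martingale central limit theorem, $\mathcal L_n$ converges in law to a variable of mean one. Since $\E\mathcal L_n=1$, it is uniformly integrable. The variable $\mathcal E_n=\exp(S_n/\sqrt n-\sigma^2/2)$ is $\Z_0^n$-measurable and tight, and
$$\lim_{A\to\infty}\limsup_n\E|\mathcal L_n-\min(\mathcal E_n,A)|=0 .$$
Conditioning on $\Z_0^n$ proves \eqref{LAN}.

\emph{The span of $\mathbb T$ is dense in $\mathbb H$.} Let $h\in\mathbb H$ be orthogonal to $\mathbb T$. In Case S, $h$ is affine, by the definition of $\mathbb T$. In Case G, $h\star\phi_{\tau_0}$ is entire because $q_0\ge c\phi_{\tau_0}$. It is affine on the support of $\mu_0$ if that support is infinite, and on $[-R,R]$ otherwise. So it is affine everywhere, and so is $h$. An affine element of $\mathbb H$ is zero. By Lemma \ref{score}(iii), the span of $D(\mathbb T)$ is then dense in the closure of $D(\mathbb H\cap\mathbb L^4)$.

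\emph{Conclusion.} Suppose that $\mathbb T$ is a linear space. If $I_*$ is invertible, then $v=\E[I_*^{-1}\ell_*D(s_{v,h})]$, and the coordinates of $I_*^{-1}\ell_*$ lie in the closure of the variables $D(s_{v,h})$, $h\in\mathbb T$. Statement (a) is the H\'ajek--Le Cam convolution theorem for \eqref{LAN}; see \cite[Theorem 3.11.2]{VW}.

If $I_*$ is singular, take $v$ in its kernel with $|v|=2A+1$. We can choose $h\in\mathbb T$ with $\|D(s_{v,h})\|_2$ arbitrarily small. By \eqref{LAN}, we can thus make the total variation distance between $\Pp_{n,v,h}$ and $\Pp_{n,0,0}$ eventually smaller than $1/3$. The two-point testing bound gives (b). \qed

\subsection{Proof of Theorem \ref{eff}}

Let $\pi_{\theta,q}$ be the density of $Y$ under $(\theta,q)$, and $\pi_0$ the true one. Put
$$\Sc(s)=\sum_{-k<i\le m}\E(s_i|Y),$$
so that $\|\Sc(s)\|_r\le M\|s\|_r$ for $r\ge1$. We first linearize the model on the confidence region.

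\begin{lem}\label{expand}
There is $c>0$ such that the following holds for large $n$. For each $(\theta,q)\in\U_n(2)$ there is a bounded $h_q\in\mathbb H$ with
$$\|\Delta q-h_qq_0\|_1\le Cn^{-10},\qquad\varrho^k\|h_q\|_\infty\le n^{-1},\qquad|\Sc(h_q)|\le1,$$
such that
$$\pi_{\theta,q}=\pi_0\big(1+\Sc(s_{\Delta\theta,h_q})+\mathsf r\big)+\mathsf e_1,\qquad\pi_{\theta,q}\le(1+n^{-1/4})\pi_0+\mathsf e_2,$$
where $|\mathsf r|\le n^{-1/2-c}$ and $\|\mathsf e_1\|_1+\|\mathsf e_2\|_1\le n^{-9}$.
\end{lem}

\begin{proof}
By Lemma \ref{stab}, \eqref{harris} holds uniformly on $\U_n(2)$. We may therefore start the chain from $X_{-k}\sim p_0$, at a cost $C\varrho^k$ in $\mathbb L^1$. Use the coordinates $x_{-k}$ and $y_i=x_i-f(x_{i-1})$ for $-k<i\le m$. The density of the path is then
$$p_0(x_{-k})\prod_iq\big(y_i-\Delta f(x_{i-1})\big).$$

\emph{Truncation.} Put $\gamma=2$ in Case G. Let $L=K\lambda^{1/\gamma}$, with $K$ so large that $\int_{|y|>L-1}\la y^{a+1}q\le n^{-10}$ for all $q\in\Q$. Note that $e^{CL}\lesssim1$. Let $A_n=\{|x|\le\lambda^2,\ |y|\le L\}$. On $A_n$ we have $|\Delta f(x)|\lesssim|\Delta\theta|$. Define
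$$u(x,y)=\big[q(y-\Delta f(x))-q_0(y)\big]\one_{A_n}(x,y).$$
Replace each transition factor by $q_0(y_i)+u(x_{i-1},y_i)$. The two path densities agree when all pairs $(x_{i-1},y_i)$ lie in $A_n$, and this event has probability at least $1-CMn^{-10}$. The new density is nonnegative, with mass at most $(1+n^{-10})^M$. So the replacement costs $CMn^{-10}$ in $\mathbb L^1$.

\emph{A multilinear bound.} Let $F(z;y)=\prod_{j=1}^mf_\varepsilon(z_j-x_j)$, where we omit the dependence on $x_{-k}$. The modified density of $Y$ is $\sum_I\pi_I[u]$, the sum being over all sets $I\subset\{1-k,\dots,m\}$, with
$$\pi_I[u](z)=\int F(z;y)\prod_{i\in I}u(x_{i-1},y_i)\prod_{i\notin I}q_0(y_i)\ p_0(x_{-k})\,dx_{-k}\,dy .$$
Here $\pi_\emptyset=\pi_0$ and $\sum_i\pi_{\{i\}}[u]=\pi_0\,\Sc(u/q_0)$, where $u/q_0$ is evaluated at $(X_{-1},\xi_0)$. We claim that, for a suitable norm and every kernel $u$,
\begin{equation}\label{multi}
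|\pi_I[u]|\le\nn u^{|I|}\,\pi_0 .
\end{equation}
In Case G this is immediate with $\nn u=\sup|u(x,y)|/q_0(y)$.

In Case S, changing $y_i$ by $\eta$ moves $x_j$ by at most $\rho^{j-i}|\eta|$ for $j\ge i$. It therefore changes $\log F$ by at most $\kappa|\eta|$, where $\kappa$ is the Lipschitz constant of $\log f_\varepsilon$ divided by $1-\rho$. Let $y^I$ be the vector $y$ with the coordinates in $I$ set to zero, and let
$$F_I(z)=\int F(z;y^I)\prod_{i\notin I}q_0(y_i)dy_i\ p_0(x_{-k})dx_{-k}.$$
Integrating over $y_i$, $i\in I$, in decreasing order of $i$ gives
$$|\pi_I[u]|\le\Big(\sup_x\int e^{\kappa|y|}|u(x,y)|dy\Big)^{|I|}F_I,\qquad\pi_0\ge\Big(\int e^{-\kappa|y|}q_0(y)dy\Big)^{|I|}F_I .$$
So \eqref{multi} holds with $\nn u$ equal to the ratio of the two quantities in parentheses. For kernels supported in $A_n$, this norm is $\lesssim\sup_x\|u(x,\cdot)\|_2$.

\emph{Linearization.} Let $u_1=[\Delta q(y)-\Delta\theta^\top\dot f(x)q_0'(y)]\one_{A_n}$. On $A_n$,
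$$u-u_1=\big[q(y-\Delta f)-q(y)+\Delta f\,q'(y)\big]-\Delta f\,\Delta q'(y)-(\Delta f-\Delta\theta^\top\dot f)\,q_0'(y).$$
In Case S, $\|q''\|_2$ is bounded. In Case G, for $|y|\le L$ and $|\eta|\le1$, Lemma \ref{stab} gives
$$|q''(y+\eta)|\le C\la y^2q(y+\eta)\lesssim q_0(y).$$
In both cases Lemma \ref{stab} then yields, for some $c>0$,
$$\nn u\le n^{-1/4-c},\qquad\nn{u-u_1}\lesssim|\Delta\theta|^2+|\Delta\theta|\,\nn{\Delta q'\one_{A_n}}\le n^{-1/2-c}.$$
By \eqref{multi}, we have $\sum_I\pi_I[u]\le(1+\nn u)^M\pi_0\le(1+n^{-1/4})\pi_0$, and
$$\Big|\sum_I\pi_I[u]-\pi_0\big(1+\Sc(u_1/q_0)\big)\Big|\le\big(M\nn{u-u_1}+CM^2\nn u^2\big)\pi_0 .$$
This gives the bound on $\mathsf r$, after decreasing $c$.

It remains to define $h_q$. Fix bounded functions $b_0,b_1$ supported in $[-1,1]$, such that $\int y^ib_jq_0=\one_{i=j}$ for $i,j\in\{0,1\}$. Put
$$h_q=\frac{\Delta q}{q_0}\one_{[-L,L]}-c_0b_0-c_1b_1,\qquad c_i=\int_{-L}^Ly^i\Delta q(y)dy=O(n^{-10}).$$
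Then $h_q\in\mathbb H$ and $\|\Delta q-h_qq_0\|_1\le Cn^{-10}$. Also $\|u_1/q_0-s_{\Delta\theta,h_q}\|_1\le Cn^{-10}$, so this difference can be put into $\mathsf e_1$.

Since $\nn{h_qq_0}\le n^{-1/4}$, \eqref{multi} gives $|\Sc(h_q)|\le1$. By $(\mathbf A_2)$, $\|h_q\|_\infty\le C\exp(CL^{a+1})$. As $k$ grows faster than every power of $\lambda$, we get $\varrho^k\|h_q\|_\infty\le n^{-1}$.
\end{proof}

The rest of the proof has three steps. We assume, as we may, that $c<1/2$.

\medskip\noindent\textit{\textbf{Step 1: a competitor.}} Let
$$W=\frac1m\sum_{j=k+1}^m\E(\ell_*\circ T^j|\Z_1^j),\qquad\bar W=W\one_{|W|\le n},\qquad J_n=\E[\bar W\Sc(\dot s)^\top].$$
The summands of $W$ are martingale differences for $(\Z_1^j)_j$, so $m\,\E WW^\top\le I_*$. By Lemma \ref{score}(i)--(ii),
\begin{equation}\label{orth}
\E[W\Sc(s)]=(1-k/m)\,\E[\ell_*D(s)]+O(\varrho^k\|s\|_4).
\end{equation}
By H\"older's and Markov's inequalities, $|\E[(W-\bar W)\Sc(\dot s)^\top]|\le CMn^{-1/2}$. Hence $J_n\to I_*$.

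Since $\E[\ell_*D(h_q)]=0$, \eqref{orth} and Lemma \ref{expand} give, uniformly on $\U_n(2)$,
$$|\E[\bar W\Sc(h_q)]|\le C/n+\E|W|\one_{|W|>n}\le C/n .$$
Define $\psi^0=\theta^0+J_n^{-1}(\bar W-\E\bar W)$. It is a function of $Y$, bounded by $n^2$ for large $n$. Lemma \ref{expand} gives, uniformly on $\U_n(2)$,
\begin{align*}
\E_{\theta,q}\psi^0&=\theta^0+J_n^{-1}\E[\bar W\Sc(s_{\Delta\theta,h_q})]+O(n^{-1/2-c})=\theta+O(n^{-1/2-c}),\\
m\,\E_{\theta,q}|\psi^0-\theta|^2&\le(1+o(1))\big(m\,\E|J_n^{-1}W|^2+m|\Delta\theta|^2\big)+o(1)\le\tr I_*^{-1}+o(1).
\end{align*}
Therefore
\begin{equation}\label{comp}
\sup_{(\theta,q)\in\U_n(2)}\mathcal R(\psi^0;\theta,q)\le\tr I_*^{-1}+o(1).
\end{equation}

\medskip\noindent\textit{\textbf{Step 2: every near-minimizer is close to the efficient score.}} Take any deterministic sequence of values of $\mathcal B_n$ satisfying \eqref{cover}. Let $\psi_n$ be the corresponding near-minimizers, and put $\chi_n=\sqrt m(\psi_n(Y)-\theta^0)$. By \eqref{comp},
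\begin{equation}\label{small}
\sup_{(\theta,q)\in\U_n(1/2)}\mathcal R(\psi_n;\theta,q)\le\tr I_*^{-1}+o(1).
\end{equation}

Fix $v\in\R^d$ and $h\in\mathbb T$. Let $t=\lambda/\sqrt n$ and $(\theta,q)=(\theta^0+tv,(1+th)q_0)$. This point belongs to $\U_n(1/2)$ for large $n$, by \eqref{tv} with $j=k$. By \eqref{small}, the bias of $\psi_n$ is $O(n^{-1/2})$ both at this point and at $(\theta^0,q_0)$. Since $\|h_q-th\|_1\le Cn^{-10}$, Lemma \ref{expand} gives
$$tv+O(n^{-1/2})=\E_{\theta,q}\psi_n-\E\psi_n=t\,m^{-1/2}\E[\chi_n\Sc(s_{v,h})]+O(n^{-1/2-c}).$$
Dividing by $t$, we obtain
\begin{equation}\label{CR}
m^{-1/2}\,\E[\chi_n\Sc(s_{v,h})]\longrightarrow v .
\end{equation}
By linearity this holds for every $h$ in the span of $\mathbb T$.

Let $\Sigma_n=m^{-1/2}\sum_{j=1}^m\ell_*\circ T^j$, whose covariance matrix is $I_*$. Given $\eta>0$, choose a vector $h^\eta$ with coordinates in the span of $\mathbb T$ such that $s^\eta=\dot s-h^\eta$ satisfies $\|D(s^\eta)-\ell_*\|_2\le\eta$. By Lemma \ref{score}, $\|m^{-1/2}\Sc(s^\eta)-\Sigma_n\|_2\le\eta+o(1)$. The norms $\|\chi_n\|_2$ are bounded and $\eta$ is arbitrary. So \eqref{CR} shows that $\E\chi_n\Sigma_n^\top$ tends to the identity matrix. It follows that
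$$\E|\chi_n-I_*^{-1}\Sigma_n|^2=\E|\chi_n|^2-\tr I_*^{-1}+o(1).$$
At $(\theta^0,q_0)$, \eqref{small} reads $\E|\chi_n|^2+(n/m)|\E\chi_n|^2\le\tr I_*^{-1}+o(1)$. Hence
\begin{equation}\label{close}
\E|\chi_n-I_*^{-1}\Sigma_n|^2+\frac nm|\E\chi_n|^2\longrightarrow0 .
\end{equation}
The sequence of regions was arbitrary, so this convergence is uniform over all values of $\mathcal B_n$ satisfying \eqref{cover}.

\medskip\noindent\textit{\textbf{Step 3: conclusion.}} Let $\widehat\chi=\sqrt m(\widehat\psi-\theta^0)$. Since $mN_1/n\to1$,
$$\sqrt n(\widehat\theta-\theta^0)=(1+o(1))\,N_1^{-1/2}\sum_{l>N_0}\widehat\chi(Y_l).$$
Put $V(Y)=m^{-1/2}\sum_{j=k+1}^mD_{j-1}(s^\eta)\circ T^j$. This is a centered function of $Y$, and $\|V(Y)-\Sigma_n\|_2\le\eta+o(1)$.

Suppose first that the blocks are independent, and condition on the first $N_0$ of them. On the event \eqref{cover}, \eqref{close} shows that
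$$N_1^{-1/2}\sum_{l>N_0}\big(\widehat\chi-I_*^{-1}V\big)(Y_l)$$
has second moment at most $C\eta^2+o(1)$. The resulting bound in probability also holds for the actual blocks, by the total variation estimate of Appendix \ref{dep}.

For the actual blocks, Lemma \ref{score}(i) allows us to replace each $D_{j-1}$ in $V$ by $D$, at a total cost $O(n\varrho^k)$ in $\mathbb L^2$. The time indices that do not appear in $\sum_{l>N_0}V(Y_l)$ form a vanishing fraction of $\{1,\dots,n\}$. By orthogonality of martingale differences,
$$\Big\|N_1^{-1/2}\sum_{l>N_0}V(Y_l)-n^{-1/2}\sum_{j=1}^n\ell_*\circ T^j\Big\|_2\le\eta+o(1).$$
Letting $\eta\to0$ proves the expansion. The martingale central limit theorem gives the normal limit. Regularity follows from \eqref{LAN}, Le Cam's third lemma and the identity $\E[\ell_*D(s_{v,h})]=I_*v$.

Finally, $\Sigma_n$ converges in law to $\mathcal N(0,I_*)$ and has covariance $I_*$, so $|\Sigma_n|^2$ is uniformly integrable. By \eqref{close}, so is $|\chi_n|^2$, and $\E\chi_n\chi_n^\top\to I_*^{-1}$. The weak law of large numbers for triangular arrays gives the last statement of the theorem. \qed

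\subsection{Proof of Theorem \ref{pos}}

Suppose that $v^\top I_*v=0$ for some $v\ne0$. For each $\eta>0$ there is $h\in\mathbb H\cap\mathbb L^4$ such that $s=s_{v,h}$ satisfies $\|D(s)\|_2\le\eta$. The constants below do not depend on $\eta$ or $h$.

For a function $F\in\mathbb L^4$ of $(X_1,X_2,X_3)$, put $\dot\E F=\sum_{i\le3}\E(Fs_i)$. By Lemma \ref{score}(iv),
\begin{equation}\label{obs}
|\dot\E F|\le C\eta\|g\|_4\quad\text{whenever }F=\E\big(g(Z_1,Z_2,Z_3)\,\big|\,X_1,X_2,X_3\big).
\end{equation}
We apply this to products of factors of three types. The factor $X_j$ is the conditional mean of $Z_j$. The factor $e^{itX_j}$ is that of $e^{itZ_j}/f_\varepsilon^*(t)$. The factor $w(X_j)$ is that of
$$\frac1{2\pi}\int\frac{w^*(t)e^{-itZ_j}}{f_\varepsilon^*(-t)}dt,$$
which is bounded by $\|w^*/f_\varepsilon^*\|_1$.

Let $j\in\{1,2\}$, and let $F$ be a bounded function of $(X_1,\dots,X_j)$. Integration by parts in $\xi_{j+1}$ gives
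\begin{align}
\dot\E(F\xi_{j+1})&=\E\big[F\,v^\top\dot f(X_j)\big],\label{ibp1}\\
\dot\E(Fe^{it\xi_{j+1}})&=q_0^*(t)\,\dot\E F+(hq_0)^*(t)\,\E F+itq_0^*(t)\,\E\big[F\,v^\top\dot f(X_j)\big].\label{ibp2}
\end{align}

\emph{Proof of (a).} We have $w(X_1)\xi_2=w(X_1)X_2-(wf)(X_1)$. By \eqref{obs} and \eqref{ibp1}, $|\E[w\dot f^\top(X_1)]v|\le C\eta$ for every $\eta$. This contradicts the invertibility of $\E[w\dot f^\top(X_1)]$.

\emph{Proof of (b).} Choose a bounded open interval $O$ on which $f$ is $\mathcal C^\infty$ and $f'\ne0$. The argument for (a), applied to every $w\in\mathcal C_c^\infty(O)$, shows that $v^\top\dot f=0$ almost everywhere on $O$. We now use the event $X_1\in O$ as an instrument to reach the rest of the line.

Fix a nonzero $\chi\ge0$ in $\mathcal C_c^\infty(O)$. The $j$th derivative of $\chi e^{\pm itf}$ has $\mathbb L^2$ norm $O(\la t^j)$. The Cauchy--Schwarz inequality then gives
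$$\|(\chi e^{\pm itf})^*/f_\varepsilon^*\|_1\le C\la t^{\beta+1/2}.$$
Apply \eqref{ibp2} with $F=\chi(X_1)$; its last term vanishes. Since $\chi(X_1)e^{it\xi_2}=(\chi e^{-itf})(X_1)e^{itX_2}$, \eqref{obs} yields
$$|(hq_0)^*(t)|\le C\eta\la t^{2\beta+1/2}.$$

The image of $\chi p_0\,dx$ under $f$ has density $\nu=(\chi p_0/|f'|)\circ f^{-1}$. It lies in $H^{2\beta+1/2}$, because $p_0$ does. Let $\varsigma$ be the finite signed measure defined by $\int b\,d\varsigma=\dot\E[\chi(X_1)b(X_2)]$. By \eqref{ibp2} with $F=(\chi e^{itf})(X_1)$,
$$|\varsigma^*(t)|\le C\eta\big(\la t^{\beta+1/2}|q_0^*(t)|+\la t^{2\beta+1/2}|\nu^*(t)|\big).$$
So $\varsigma$ has a density whose $\mathbb L^2$ norm is at most $C\eta$.

Now take any $w\in\mathcal C_c^\infty(\R)$. Writing $X_3=f(X_2)+\xi_3$ and using \eqref{ibp1}, we get
$$\dot\E[\chi(X_1)w(X_2)X_3]=\int wf\,d\varsigma+\int w\,v^\top\dot f\,(q_0\star\nu).$$
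The left side is $O(\eta)$ by \eqref{obs}. The first integral is $O(\eta)$ because $wf\in\mathbb L^2$; no smoothness of $f$ is needed here. The last integral does not depend on $\eta$, so it vanishes for every $w$. Since $q_0\star\nu>0$, we conclude that $v^\top\dot f=0$ almost everywhere. This contradicts $(\mathbf I)$. \qed

\end{document}
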